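\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\begin{document}

\title{Optimal Short-Time Prediction of Eigenstate Statistics in Individual Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short-time dynamics can be combined with Random Matrix Theory to estimate ensemble averages of chaotic eigenstate statistics. We prove that it also predicts these statistics in an individual system, and we find the distribution of the error. The setting is a quantum map of dimension $N$ with a time-independent Haar-random kick on a subspace, under two conditions on the deterministic dynamics. Quantum cat maps kicked in any fixed strip satisfy both. For every polynomial statistic of the eigenstate amplitudes, including inverse participation ratios and transport probabilities, the error of an explicit short-time predictor is asymptotically Gaussian on the scale $N^{-1/2}$, with an explicit variance. No method that uses $N^{o(1)}$ steps of the evolution has a smaller leading mean square error. The result corrects the second-moment formula of Smith and Kaplan, and gives the interaction matrix element variance with relative error $N^{-1/2+o(1)}$. The proof rests on an exact joint law for several eigenstates at finite $N$.
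\end{abstract}

\maketitle

\section{Introduction}

To a first approximation, the eigenstates of a chaotic quantum system are random vectors~\cite{berry,mirlin}. Random Matrix Theory (RMT) makes this picture quantitative. It contains no information about the first few steps of the evolution, however, and recurrences during those steps leave a permanent mark on the eigenstates. Scars of unstable periodic orbits are the best known example~\cite{heller}. Kaplan and Heller described them by Gaussian amplitudes under a smooth spectral envelope fixed by the short-time dynamics~\cite{scar}. Related effects enlarge the fluctuations of interaction matrix elements in quantum dots~\cite{alhassid}, and the lasting memory of an initial state has recently been studied under the name of quantum birthmarks~\cite{birth}.

Smith and Kaplan turned these ideas into a general method~\cite{sk}. For a map $U$ with eigenstates $|\xi_n\rangle$, they considered
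\begin{equation}
P^{ab}=N\sum_{n=1}^N|\langle a|\xi_n\rangle|^2|\langle b|\xi_n\rangle|^2 ,
\end{equation}
which is $N$ times the long-time transport probability, and is the local inverse participation ratio (IPR) when $a=b$. In terms of the short-time sum
\begin{equation}\label{sksum}
P^{ab}_\tau=\sum_{|t|\le\tau}\Big(|\langle a|U^t|b\rangle|^2+\langle a|U^t|a\rangle\langle b|U^{-t}|b\rangle\Big),
\end{equation}
they proposed for the ensemble averages
\begin{equation}\label{sk}
\E (P^{ab})^q\approx \E_{\rm RMT}(P^{ab})^q\;\frac{\E (P_\tau^{ab})^q}{\E_{\rm RMT}(P_\tau^{ab})^q},\qquad q=1,2,
\end{equation}
and tested the proposal numerically, also in combination with bootstrapping~\cite{boot}. Equation~(\ref{sk}) is an interpolation and carries no error estimate. It leaves three questions open. How far does a single system lie from the prediction? Could a better use of the data reduce that distance? Does the case $q=2$ give the right variance?

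These questions involve correlations between different eigenstates. For Wigner matrices, eigenvector components are known to be asymptotically Gaussian~\cite{by}, and central limit theorems hold for statistics that are quadratic in the eigenvectors~\cite{quadratic}. Those ensembles have no system-specific short-time structure, and $P^{ab}$ is quartic. The closest recent work follows one eigenstate at a time. Fyodorov, Shcherbina and Shcherbina obtained participation sums in the Rosenzweig--Porter model from a one-eigenpair Kac--Rice formula~\cite{fss}. Medina-Guerra, Gornyi and Gefen obtained long-time Krylov occupations in the circular ensembles from the law of one sampled eigenmode~\cite{mgg}. We know of no earlier limit law for the sample-to-sample fluctuations of $P^{ab}$ in the presence of non-universal dynamics.

Here we answer all three questions for maps with a Haar-random kick. When the mean density of states is flat, the result reads
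\begin{equation}\label{headline}
P^{ab}=P^{ab}_\tau+\frac{R}{\sqrt N},\qquad
\E R^2\simeq\int_0^{2\pi}\frac{d\theta}{2\pi}\big(\rho_{aa}\rho_{bb}+|\rho_{ab}|^2\big)^2 .
\end{equation}
Here $\rho$ is the spectral envelope, and $R$ is asymptotically a centered Gaussian independent of the short-time data. Section~\ref{method} states the general theorem, Secs.~\ref{exact} and~\ref{deriv} prove it, and Sec.~\ref{models} applies it.

\section{Method}\label{method}

Let $U_0$ be a unitary on $\mathbb C^N$, and let $\Pi$ project onto a subspace $\cE$ of dimension $M$. The ensemble is
\begin{equation}\label{ens}
U=(V\oplus1)U_0,\qquad V\ \text{Haar distributed on }\mathrm U(\cE).
\end{equation}
The same $V$ acts at every step. The choice $\Pi=1$ gives the circular unitary ensemble (CUE). The eigenvalues of $U$ are written $z_n=e^{i\theta_n}$. Throughout, $z=e^{i\theta}$ and $w$ lie on the unit circle, and $\oint$ means $\int_0^{2\pi}d\theta/2\pi$.

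The part of the dynamics that avoids the kick is $C=(1-\Pi)U_0$. Define
\begin{equation}
G_z=(z-C)^{-1},\quad \Gamma_z=G_z|_{\cE},\quad S_z=\Pi U_0\Gamma_z,\quad A_{zw}=\Gamma_z^\dagger\Gamma_w,\quad \kappa=\max_z\|G_z\| .
\end{equation}
Thus $\Gamma_z$ produces the scattering states of the open system, and $S_z$ is its scattering matrix.

We write $X\prec Y$, or $X=O_\prec(Y)$, if $(\E|X|^p)^{1/p}\le K_{p,\epsilon}N^\epsilon Y$ for all $p$ and all $\epsilon>0$, uniformly in quasienergies and probe states. For nonrandom $X$ this means $|X|\le N^{o(1)}Y$, and we then also write $Y\succ X$. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. We assume
\begin{equation}
\text{(A1)}\quad \kappa\prec1,\qquad\qquad \text{(A2)}\quad \min_{z,w}\|A_{zw}\|_{\rm HS}^2\succ N .
\end{equation}
The first condition says that no state avoids the kick for a time that is a power of $N$. The second excludes a hidden periodicity of the return times. Both are verified for examples in Sec.~\ref{models}.

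Fix finitely many unit probe states $a,b,\dots$, and let $X_n$ be the vector with components $\sqrt N\langle a|\xi_n\rangle$. Let $F$ be a fixed real polynomial in $X$ and $\bar X$, invariant under an overall phase. We study
\begin{equation}
I_F=\frac1N\sum_{n=1}^NF(X_n).
\end{equation}
For instance, $F=|X_a|^2|X_b|^2$ gives $P^{ab}$.

Invariance under $V\to e^{i\alpha}V$ gives $\E U^t=C^t$ for $t\ge0$. Since $\Pi=1-CC^\dagger$, it follows that
\begin{equation}\label{env}
\Gamma_z\Gamma_z^\dagger=zG_z+\bar zG_z^\dagger-1=\sum_{t\in\mathbb Z}e^{-it\theta}\,\E U^t .
\end{equation}
The envelope, the mean density of states, and the envelope measured in one sample are
\begin{equation}
\rho_{ab}(\theta)=\langle a|\Gamma_z\Gamma_z^\dagger|b\rangle,\qquad
\nu(\theta)=\frac1N\Tr\Gamma_z\Gamma_z^\dagger,\qquad
\rho^\tau_{ab}(\theta)=\sum_{|t|\le\tau}e^{-it\theta}\langle a|U^t|b\rangle .
\end{equation}
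Put $\Sigma=\rho/\nu$. Let $\langle\cdot\rangle_\Sigma$ be the average over a circular complex Gaussian vector with $\langle X_a\bar X_b\rangle_\Sigma=\Sigma_{ab}$. Then $\Phi(\Sigma)=\langle F\rangle_\Sigma$ is a polynomial in $\Sigma$, and the Wick expansion of $F$ is
\begin{equation}\label{wick}
F(X)=\Phi(\Sigma)+\sum_{ab}f_{ab}\,(X_a\bar X_b-\Sigma_{ab})+F_4(\theta,X),\qquad f_{ab}=\frac{\partial\Phi}{\partial\Sigma_{ab}},
\end{equation}
where $F_4$ collects the Wick monomials of degree at least four. The predictor and the noise variance are
\begin{equation}\label{pred}
I_F^\tau=\oint\nu\,\Phi(\rho^\tau/\nu),\qquad \sigma_F^2=\oint\nu\,\langle F_4^2\rangle_\Sigma .
\end{equation}
The predictor needs $\tau$ steps of evolution for each probe, together with the nonrandom function $\nu$.

\begin{theorem}\label{main}
Assume (A1), (A2) and $\kappa^3\ln^2N\le\tau\prec1$. Let $R=\sqrt N\,(I_F-I_F^\tau)$. For every integer $p\ge1$,
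\begin{equation}\label{mom}
\E R^p=\gamma_p\,\sigma_F^p+O_\prec(N^{-1/2}),
\end{equation}
where $\gamma_p$ is the $p$th moment of a standard normal variable. The same formula holds for $\E[R^p\,|\,\cD]$ whenever $\cD$ is the record of $m\prec1$ applications of $U$ or $U^{-1}$ to vectors, each of which may be chosen using the earlier results.
\end{theorem}

Three consequences follow at once. First, $R/\sigma_F$ converges to a standard normal variable if $\sigma_F$ stays bounded away from zero. Second, Markov's inequality shows that a single sample satisfies $|I_F-I_F^\tau|\le N^{-1/2+\epsilon}$ simultaneously for all probes drawn from a given basis, except with negligible probability.

Third, the predictor is asymptotically optimal. Let $\tilde I$ be any estimate computed from $U_0$, $\Pi$ and $\cD$. Enlarging $\cD$ so that it determines $I_F^\tau$, we obtain
\begin{equation}\label{opt}
\E(I_F-\tilde I)^2\ \ge\ \frac1N\,\E\Var(R\,|\,\cD)=\frac{\sigma_F^2}{N}+O_\prec(N^{-3/2}).
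\end{equation}
By Eq.~(\ref{mom}), $I_F^\tau$ attains this bound. In particular, no extrapolation of the short-time data can lower it.

\section{Explicit Expressions: Joint Law of Several Eigenstates}\label{exact}

This section is exact at finite $N$ and assumes only $\kappa<\infty$. We have $\Pi\Gamma_zu=\bar zu$, and hence $A_{zz}\ge1$. Also $U_0\Gamma_zu=(1-\Pi)z\Gamma_zu+S_zu$. Taking the inner product of two such relations gives
\begin{equation}\label{SA}
S_z^\dagger S_w=1+(1-\bar zw)A_{zw}.
\end{equation}
Therefore $S_z$ is unitary and $iS_z^\dagger\partial_\theta S_z=A_{zz}$.

Take $z_1,\dots,z_k$ and an orthonormal frame $y=(y_1,\dots,y_k)$ in $\cE$. Starting from $\Gamma^{(0)}=\Gamma$, define
\begin{equation}\label{rec}
\phi_j=\Gamma^{(j-1)}_{z_j}y_j,\qquad d_j(w)=\langle\phi_j|\Gamma_w^{(j-1)}y_j\rangle,\qquad
\Gamma_w^{(j)}=\Gamma_w^{(j-1)}-\frac{\Gamma_w^{(j-1)}|y_j\rangle\langle\phi_j|\Gamma_w^{(j-1)}}{d_j(w)} .
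\end{equation}
The operator $\Gamma^{(j)}_w$ annihilates $y_1,\dots,y_j$. Let $\cE_j$ be their orthogonal complement in $\cE$, and put $A^{(j)}_{zw}=\Gamma_z^{(j)\dagger}\Gamma_w^{(j)}$. Finally, set
\begin{equation}\label{Z}
T_j=1+(1-\bar z_1z_j)A^{(k)}_{z_1z_j},\qquad
Z=\int_{\mathrm U(\cE_k)}dV'\prod_{j=1}^k|\det(1-V'T_j)|^2,\qquad
J=Z\prod_j\|\phi_j\|^2\prod_{i<j}|d_j(z_i)|^2 .
\end{equation}

\begin{proposition}\label{joint}
Suppose that $\operatorname{rank}A_{zw}\ge2k$ for all $z,w$. Then these quantities are defined for almost every frame, and each $T_j$ is unitary on $\cE_k$. For every $h\ge0$ that does not depend on the phases of the eigenstates,
\begin{equation}\label{kpoint}
\E\sum_{n_1,\dots,n_k\ {\rm distinct}}h\big((z_{n_j},\xi_{n_j})_j\big)
=\int\prod_j\frac{d\theta_j}{2\pi}\prod_{i<j}|z_i-z_j|^2\int dy\;J\;h\big((z_j,\phi_j/\|\phi_j\|)_j\big),
\end{equation}
where $dy$ is the uniform probability measure on frames.
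\end{proposition}

The quantization condition used below is that of the scattering approach~\cite{scatt}, and the average over a phase is familiar from quantum graphs~\cite{bw}. For $k=1$ the weight is that of the Scrooge distribution~\cite{jrw}. Fluctuations require $k\ge2$.

\emph{Proof.} We first treat one eigenstate. The equation $U\xi=z\xi$ holds exactly when $\xi=\Gamma_zu$ with $VS_zu=u$. By Eq.~(\ref{SA}), an eigenphase $\varphi_l(\theta)$ of $VS_z$ with unit eigenvector $u_l$ has velocity $-\|\Gamma_zu_l\|^2$.

Replace $V$ by $e^{-i\alpha}V$ and average over $\alpha$. The eigenphases of $U$ are then the solutions of $\varphi_l(\theta)=\alpha$. Almost surely the discriminant of $VS_z$ is a nonzero analytic function of $\theta$, so degeneracies affect only finitely many $\alpha$. Changing variables from $\alpha$ to $\theta$ gives, for $h$ that may also depend on $V$,
\[
\E\sum_nh(z_n,\xi_n,V)=\oint\E\sum_l\|\Gamma_zu_l\|^2\,h\Big(z,\frac{\Gamma_zu_l}{\|\Gamma_zu_l\|},e^{-i\varphi_l}V\Big).
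\]
At fixed $\theta$ the matrix $VS_z$ is Haar distributed. By Weyl's integration formula the right side equals
\begin{equation}\label{one}
\int\frac{d\theta_1}{2\pi}\int dy_1\,\|\phi_1\|^2\;\E'\Big[\big|\det{}_{\cE_1}(1-VS_{z_1})\big|^2\,h\Big],
\end{equation}
where $\E'$ is the Haar average conditioned on $VS_{z_1}y_1=y_1$.

Next we remove this eigenstate. Under $\E'$ we have $V=(1\oplus V')V_1$, with $V_1$ fixed and $V'$ Haar distributed on $\cE_1$. Since $\Pi\phi_1=\bar z_1y_1$, the space $\cE_1$ is orthogonal to $\phi_1$. The restriction $U'$ of $U$ to $\phi_1^\perp$ is thus again an ensemble of type~(\ref{ens}). Its open map $C'$ is given by
\[
z_1\oplus C'=C+|y_1\rangle\langle S_{z_1}y_1|U_0 .
\]
The rank-one determinant formula and Eq.~(\ref{SA}) give $\det(w-C')=\bar z_1d_1(w)\det(w-C)$.

Suppose that $d_1$ has no zero on the circle. Then $w-C'$ is invertible. For $v\in\cE_1$, the solution of $(w-C')\psi=v$ has the form $\Gamma_w(v+cy_1)$ and is orthogonal to $\phi_1$, so it equals $\Gamma^{(1)}_wv$. Applying $\det(w-U)=\det(w-C)\det(1-VS_w)$ to both ensembles yields
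\begin{equation}\label{detred}
|\det(1-VS_w)|=|w-z_1|\,|d_1(w)|\,|\det(1-V'S'_w)| .
\end{equation}
Divide by $|w-z_1|$ and let $w\to z_1$. The vanishing eigenphase has speed $\|\phi_1\|^2=d_1(z_1)$, so the determinant in Eq.~(\ref{one}) has modulus $|\det(1-V'S'_{z_1})|$.

Now apply Eq.~(\ref{one}) to $U'$, and continue. At step $j$, Eq.~(\ref{detred}) extracts a factor $|z_i-z_j|^2|d_j(z_i)|^2$ from each determinant with $i<j$. After $k$ steps the remaining factor is $\E\prod_j|\det(1-V^{(k)}S^{(k)}_{z_j})|^2$. It equals $Z$, because $T_j=S_{z_1}^{(k)\dagger}S_{z_j}^{(k)}$ by Eq.~(\ref{SA}).

It remains to exclude zeros of $d_j$. We have $d_j(z_j)\ge1$. For $w\ne z_j$, Eq.~(\ref{SA}) and unitarity show that $d_j(w)=0$ forces $A^{(j-1)}_{z_jw}y_j=0$. This operator differs from $A_{z_jw}$ in rank at most $2j-2$, so it is nonzero. Its kernels form a semialgebraic one-parameter family of proper complex subspaces of $\cE_{j-1}$, and their union has measure zero. $\square$

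\section{Derivation of the Error Distribution}\label{deriv}

We now assume (A1) and (A2). The letters $K$ and $c$ denote positive constants independent of $N$.

\subsection{Elementary Estimates}

Equation~(\ref{env}) gives $\oint\nu=1$ and $\|A_{zz}\|\le2\kappa$. Together with $A_{zz}\ge1$, this gives
\[
(2\kappa)^{-1}\le M/N\le\nu\le2\kappa .
\]
We also need
\begin{equation}\label{eta}
\eta:=\min_{z,w}|\Tr A_{zw}|/M\succ1 .
\end{equation}
If $|z-w|\le\kappa^{-3}/2$, then $\|A_{zw}-A_{zz}\|\le1/2$, and so $|\Tr A_{zw}|\ge M/2$. Otherwise, apply the identity $\|1-T\|_{\rm HS}^2=2\operatorname{Re}\Tr(1-T)$ to the unitary $T=S_z^\dagger S_w$. It gives $|\Tr A_{zw}|\ge\frac12|z-w|\,\|A_{zw}\|_{\rm HS}^2$, and (A2) proves Eq.~(\ref{eta}).

The middle expression in Eq.~(\ref{env}) continues analytically to $|\operatorname{Im}\theta|\le c/\kappa$, with norm $O(\kappa)$ and derivative $O(\kappa^2)$. Hence $|\nu|\ge1/(4\kappa)$ in a strip of width $c\kappa^{-3}$. Any fixed polynomial $f$ in $\rho$, $\nu$ and $1/\nu$ therefore has Fourier coefficients bounded by $N^{o(1)}e^{-c|t|/\kappa^3}$. Its Fourier tail beyond $\tau$ is negligible.

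We use concentration of Haar measure~\cite{meckes}: if a real function on $\mathrm U(M)$ is $L$-Lipschitz in the Hilbert--Schmidt norm, it deviates from its mean by more than $x$ with probability at most $2e^{-cMx^2/L^2}$. As functions of $V$, the quantities $\langle a|U^t|b\rangle$ and $\Tr U^t$ have Lipschitz constants $|t|$ and $|t|\sqrt N$. Summing over Fourier modes gives
\begin{equation}\label{conc}
\max_\theta\|\rho^\tau-\rho\|\prec N^{-1/2},\qquad \frac1N\sum_nf(\theta_n)=\oint\nu f+O_\prec(N^{-1}).
\end{equation}

\subsection{Stability of the Determinant Average}

The average $Z$ is never evaluated. The following estimate is enough, and it is uniform as the quasienergies approach one another.

\begin{lemma}\label{stab}
Let $T_1,\dots,T_k$ be unitary, and let $D_1,\dots,D_k$ have rank at most $r$ and norm at most $\lambda$. There is a constant $K=K(k,r)$, independent of the dimension, such that for Haar distributed $V$,
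\[
\E\prod_j|\det(1-V(T_j+D_j))|^2\le K(1+\lambda)^K\,\E\prod_j|\det(1-VT_j)|^2 .
\]
\end{lemma}

\emph{Proof.} Choose a subspace $\cL$ of dimension at most $2kr$ that contains the ranges of all $D_jT_j^\dagger$ and of their adjoints. For fixed $V$, the function $p_j(O)=\det(1-V(O\oplus1)T_j)$ is a polynomial of degree at most $\dim\cL$ in the entries of the operator $O$ on $\cL$.

A polynomial that vanishes on $\mathrm U(\cL)$ vanishes identically, so the $L^2(\mathrm U(\cL))$ norm is a norm on polynomials. In bounded degree, $|p_j(O)|\le K(1+\|O\|)^K\|p_j\|$. A product of nonzero polynomials is nonzero, so compactness gives $\prod_j\|p_j\|\le K\|\prod_jp_j\|$. This is an inequality of Gelfond--Mahler type~\cite{mahler}.

Evaluating $p_j$ at $O_j=1+D_jT_j^\dagger$, we obtain
\[
\prod_j|p_j(O_j)|^2\le K(1+\lambda)^K\int_{\mathrm U(\cL)}dO\prod_j|p_j(O)|^2 .
\]
Now average over $V$. For unitary $O$, the matrix $V(O\oplus1)$ is again Haar distributed. $\square$

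\subsection{Decorrelation of Distinct Eigenstates}

Say that a polynomial $F(\theta,X)$ has \emph{order} $\ell$ if its Wick expansion with respect to $\Sigma(\theta)$ contains only terms of degree at least $\ell$.

\begin{proposition}\label{dec}
Let $F_1,\dots,F_k$ be phase-invariant polynomials of fixed degree, with $\theta$-dependent coefficients $\prec1$. Let their orders be $\ell_j$, and put $\ell=\sum_j\ell_j$. Then
\begin{equation}\label{deceq}
\E\sum_{n_1,\dots,n_k\ {\rm distinct}}\ \prod_jF_j(\theta_{n_j},X_{n_j})\prec N^{k-\ell/4}.
\end{equation}
\end{proposition}

\emph{Proof.} Since $\operatorname{rank}A_{zw}\ge\|A_{zw}\|_{\rm HS}^2/\kappa^4$, Proposition~\ref{joint} applies for large $N$.

\emph{Step 1: the size of the weight.} Two frames are related by a unitary $O$ with $\operatorname{rank}(O-1)\le2k$. For every frame, $T_j$ differs from $S_{z_1}^\dagger S_{z_j}$ in bounded rank. After conjugation by $O$, the unitaries $T_j$ of the two frames thus differ by matrices of bounded rank and norm at most $2$. By Lemma~\ref{stab},
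\begin{equation}\label{comp}
cZ_*\le Z\le Z_*,\qquad Z_*(z_1,\dots,z_k)=\sup_yZ .
\end{equation}

Call step $j$ of the recursion~(\ref{rec}) \emph{regular} if $|d_j(w)|\ge\eta/2$ for all $w$. Suppose that the earlier steps are regular. Then $\Gamma_w^{(j-1)}$ and its derivative in $w$ have norm $\prec1$, and $\Tr A^{(j-1)}_{zw}=\Tr A_{zw}+O_\prec(1)$. The vector $y_j$ is uniform on the unit sphere of $\cE_{j-1}$, and $d_j(w)=\langle y_j|A^{(j-1)}_{z_jw}|y_j\rangle$. Concentration, Eq.~(\ref{eta}) and a grid of spacing $1/N$ in $w$ show that step $j$ is irregular with negligible $dy$-probability.

If the first $k-1$ steps are regular, then $J\prec Z_*$. If all $k$ steps are regular, then also $J\succ Z_*$. The total mass in Eq.~(\ref{kpoint}) is at most $N^k$. Therefore
\begin{equation}\label{mass}
\int\prod_j\frac{d\theta_j}{2\pi}\prod_{i<j}|z_i-z_j|^2\,Z_*\prec N^k .
\end{equation}

Apply these statements with $j$ in place of $k$. They show that the expected number of $j$-tuples of eigenstates whose first irregular step is $j$ is negligible. Each such tuple extends to at most $N^{k-j}$ tuples of length $k$. Since the $F_j(\theta_n,X_n)$ are bounded by a power of $N$, irregular frames contribute negligibly to Eq.~(\ref{deceq}). By Eq.~(\ref{mass}), so does any event whose $dy$-probability is negligible uniformly in the $z_j$.

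\emph{Step 2: isolating the probes.} Fix $z_1,\dots,z_k$. Generate the frame by Gram--Schmidt orthogonalization of independent Gaussian vectors $x_i\in\cE$ with covariance $1/M$. Let $\cL$ be the span of the vectors $\Gamma_{z_j}^\dagger a$, over all $j$ and all probes. Its dimension is bounded. Write
\[
x_i=x_i^\perp+M^{-1/2}g_i ,
\]
where $x_i^\perp\perp\cL$ and the $g_i$ are independent standard Gaussian vectors in $\cL$.

Let $H$ be the finite array of overlaps $\langle x_i|B|x_l\rangle$, where $B$ is $1$ or one of the $A_{z_pz_q}$. Its mean $H_*$ has entries $\delta_{il}\Tr B/M$. Decompose
\[
H=H_*+H_0+H_1(g),
\]
where $H_0$ depends only on $x^\perp$, and $H_1$ has terms of degree one and two in $g,\bar g$. Moment bounds for Gaussian linear and quadratic forms give $H_0\prec N^{-1/2}$, and show that the coefficients of $H_1$ are $\prec N^{-1}$.

Fix a small $\delta>0$. By Step 1 we may restrict to the event on which $|H_0|\le N^{-1/2+\delta}$, the coefficients of $H_1$ are at most $N^{-1+\delta}$, and $\|g_i\|\le N^\delta$. From now on $x^\perp$ is fixed.

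\emph{Step 3: analyticity.} Consider the scalar coefficients produced by Gram--Schmidt and by Eq.~(\ref{rec}) at $w=z_1,\dots,z_k$. They and their conjugates are obtained from the entries of $H$ by finitely many rational operations and square roots. At $H=H_*$, every denominator and radicand equals $1$ or some $\Tr A_{z_pz_q}/M$, or a square root of these. By Eq.~(\ref{eta}), the coefficients are holomorphic and $\prec1$ on a polydisc of radius $\succ1$ about $H_*$.

The probes see only the $g_i$. The amplitudes of $\phi_j/\|\phi_j\|$ are therefore
\begin{equation}
X_a=\nu(\theta_j)^{-1/2}\Big\langle a\Big|\Gamma_{z_j}\Big(g_j+\sum_{i\le j}\beta_{ij}(H)g_i\Big)\Big\rangle ,
\end{equation}
with $\beta$ holomorphic and $\beta(H_*)=0$. For $\beta=0$, this vector is Gaussian with covariance $\Sigma(\theta_j)$.

Now put $x_i(s)=x_i^\perp+sM^{-1/2}g_i$. We claim that $J(x(s))$ continues holomorphically from real $s$ to the disc $|s|\le N^{1/2-2\delta}$, and that $|J|\prec Z_*$ there. The overlaps of $x(s)$ stay in the polydisc, so only $Z$ needs an argument.

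Apply Gram--Schmidt to $x_1(s),\dots,x_k(s)$ followed by an orthonormal basis of $\cL$. Let $O(s)$ carry the resulting basis at $0$ to the one at $s$, and act as the identity on its orthogonal complement. In Eq.~(\ref{Z}) we may replace $T_j$ by $O(s)^\dagger T_jO(s)$, which acts on the fixed space $\cE_k$ belonging to $s=0$.

This matrix and its adjoint continue holomorphically to the disc. They differ from their values at $s=0$ by matrices of bounded rank and norm $\prec1$. At $s=0$ they are unitary and $Z\le Z_*$, by continuity in the frame. Write each squared modulus in Eq.~(\ref{Z}) as a product of two determinants. The Cauchy--Schwarz inequality and Lemma~\ref{stab} then prove the claim.

\emph{Step 4: counting degrees.} Let $p_j(g)$ be $F_j(\theta_j,X)$ evaluated at $X_a=\nu(\theta_j)^{-1/2}\langle a|\Gamma_{z_j}g\rangle$. Define
\begin{equation}
\Theta(s)=\frac{J(x(s))}{Z_*}\prod_jp_j\Big(g_j+\sum_i\beta_{ij}(H_*+sH_0+s^2H_1)\,g_i\Big),
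\end{equation}
where conjugate arguments are also continued from real $s$. The integrand that we need is $Z_*\Theta(1)$. On the disc $|s|\le N^{1/2-2\delta}$, the function $\Theta$ is holomorphic and bounded by $N^{K\delta}$.

The coefficient of $s^n$ in $J(x(s))$ is a polynomial of degree $n$ in $g,\bar g$. The coefficient of $s^n$ in $\beta$ vanishes for $n=0$, and has degree at most $2\lfloor n/2\rfloor\le2n-2$ for $n\ge1$. Each occurrence of $\beta$ in the Taylor expansion brings one further factor of $g$ or $\bar g$, and one derivative of some $p_j$.

The coefficient of $s^n$ in $\Theta$ is therefore a sum of terms of the form
\[
(\text{polynomial of degree }e)\times\Big(\text{derivative of order }e'\text{ of }\prod_jp_j(g_j)\Big),\qquad e+e'\le2n .
\]
The $g_j$ are independent, so $\prod_jp_j(g_j)$ contains only Wick monomials of degree at least $\ell$. Its derivatives of order $e'$ are thus orthogonal to all polynomials of degree less than $\ell-e'$. Hence every coefficient with $2n<\ell$ has Gaussian average zero. The cutoff on $g$ changes these averages negligibly, because the coefficients are polynomials bounded by a power of $N$ on the cutoff region.

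Cauchy's estimate bounds the rest of the series at $s=1$ by $N^{-\ell/4+K\delta}$. We integrate using Eq.~(\ref{mass}). Since $\delta$ is arbitrary, Eq.~(\ref{deceq}) follows. $\square$

\subsection{Gaussian Moments}

Put $Y=N^{-1/2}\sum_nF_4(\theta_n,X_n)$ and $f_0=\Phi(\Sigma)-\sum_{ab}f_{ab}\Sigma_{ab}$. Summing Eq.~(\ref{wick}) over the eigenstates gives the identity
\[
I_F=\frac1N\sum_nf_0(\theta_n)+\sum_{ab}\langle a|f_{ab}(U)|b\rangle+\frac{Y}{\sqrt N}.
\]
Expanding the predictor about $\rho$ and using Eq.~(\ref{conc}) gives
\begin{equation}\label{lin}
I_F^\tau=\oint\nu f_0+\sum_{ab}\oint f_{ab}\,\rho^\tau_{ab}+O_\prec(N^{-1}).
\end{equation}
The first terms of these two expressions agree to $O_\prec(N^{-1})$, by Eq.~(\ref{conc}). The second terms differ by a negligible Fourier tail. Therefore $R=Y+O_\prec(N^{-1/2})$.

Expand $Y^p$ according to which eigenstate indices coincide. Consider a partition of the $p$ factors into $k$ blocks, of which $k_1$ are singletons, so that $k\le(p+k_1)/2$. Each singleton has order four. By Proposition~\ref{dec}, the partition contributes
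\[
O_\prec\big(N^{-p/2+k-k_1}\big).
\]
This is $O_\prec(N^{-1/2})$ unless the partition is a pairing.

There are $\gamma_p$ pairings. For each, write $F_4^2=v+(F_4^2-v)$ with $v(\theta)=\langle F_4^2\rangle_\Sigma$. By phase invariance the second part has order two, so every term that contains it is $O_\prec(N^{-1/2})$. The remaining term is
\[
N^{-p/2}\,\E\sum_{\rm distinct}\ \prod_{j=1}^{p/2}v(\theta_{n_j})=\Big(\oint\nu v\Big)^{p/2}+O_\prec(N^{-1}),
\]
by Eq.~(\ref{conc}). This proves Eq.~(\ref{mom}) for $Y$, and then for $R$ by H\"older's inequality.

\subsection{Conditioning on the Data}

Applying $U^{\pm1}$ to a vector amounts to applying $V^{\pm1}$ to a vector in $\cE$. After orthogonalizing, and enlarging $\cD$ if some steps are redundant, the record consists of orthonormal vectors $e_1,\dots,e_m$ and their images $e_i'=Ve_i$. In a forward step, $e_i$ is chosen and $e'_i$ is uniform on the unit sphere orthogonal to $e'_1,\dots,e'_{i-1}$. In a backward step the roles are exchanged.

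Given $\cD$, the map $U$ is again of type~(\ref{ens}), with $C'=C+\sum_i|e'_i\rangle\langle e_i|U_0$. Its resolvent is
\[
G'_z=G_z+\sum_{il}G_z|e'_i\rangle\,[(1-\Lambda)^{-1}]_{il}\,\langle e_l|U_0G_z,\qquad \Lambda_{il}=\langle e_i|S_z|e'_l\rangle,\qquad\|\Lambda\|\le1 .
\]
Suppose that $l\ge i$ and step $l$ is forward, or that $i\ge l$ and step $i$ is backward. Then one of the two vectors in $\Lambda_{il}$ is drawn after the other is known. Outside an event of negligible probability, all such entries are at most $N^{-1/4}$ for all $z$.

List the backward steps in decreasing order, followed by the forward steps in increasing order. The remaining entries then form a strictly triangular matrix $\Lambda_0$ with $\|\Lambda-\Lambda_0\|\le mN^{-1/4}$. Since $\Lambda_0^m=0$, for large $N$ we get $\|(1-\Lambda_0)^{-1}\|\le2m$, and then $\|(1-\Lambda)^{-1}\|\le4m$.

Thus $G'_z-G_z$ has rank at most $m$ and norm at most $4m\kappa^2$. The conditioned ensemble satisfies (A1) and (A2) with uniform constants, and $\nu'-\nu\prec N^{-1}$ by Eq.~(\ref{env}). We may apply the unconditional result to it, with a cutoff $\tau'\prec1$ that exceeds both $\tau$ and $(\kappa+4m\kappa^2)^3\ln^2N$.

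It remains to return to the original predictor and variance. Replacing $\nu'$ by $\nu$ changes the predictor by $O_\prec(N^{-1})$. So does replacing $\tau'$ by $\tau$, by Eq.~(\ref{lin}). Also $\rho'=\E[\rho^{\tau'}|\cD]$ up to a negligible tail. Equation~(\ref{conc}) then gives $\rho'-\rho\prec N^{-1/2}$, and hence $\sigma_F'^2-\sigma_F^2\prec N^{-1/2}$. The exceptional event contributes negligibly, because $R$ is bounded by a power of $N$. This completes the proof of Theorem~\ref{main}. $\square$

\section{Models and Results}\label{models}

\subsection{Models}

Condition (A2) has a simple sufficient form. For a unit vector $u\in\cE$ we have $\Gamma_wu=\bar w(u+G_wCu)$, with $G_wCu\perp\cE$. Hence $|\langle u|A_{zw}|u\rangle|\ge1-\kappa^2\|Cu\|^2$. So (A2) holds if $\cE$ has a subspace of dimension $\succ N$ on which $\|Cu\|\le\|u\|/(2\kappa)$. In particular it holds whenever $M\ge(\frac12+\epsilon)N$, since $\cE\cap\ker C$ has dimension at least $2M-N$.

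Now let $U_0$ be the quantization of a hyperbolic cat map $\gamma$, and let $\Pi$ project onto the positions in a fixed open strip $\Omega$. We use the control estimate of Schwartz~\cite{schwartz} (see also Ref.~\cite{dj}). For every nonzero smooth function $\chi$ on the torus there is a constant $K$ such that, for large $N$ and all $v$ and $z$,
\[
\|v\|\le K\|{\rm Op}(\chi)v\|+K\ln N\,\|(U_0-z)v\| .
\]
Take $\chi=\chi(q)$ supported in $\Omega$, with $0\le\chi\le1$. Let $\|v\|=1$ and $\|(z-C)v\|=\epsilon\le1$. Then $\|\Pi v\|\le\epsilon$ and $\|\Pi U_0v\|^2=1-\|Cv\|^2\le2\epsilon$. The estimate becomes $1\le K\epsilon+K(\epsilon+\sqrt{2\epsilon})\ln N$. Hence $\kappa=O(\ln^2N)$, which proves (A1).

The open set $\Omega\cap\gamma^{-1}\Omega$ is nonempty, because a hyperbolic map does not preserve the momentum direction. Take a smooth function $0\le\chi_1\le1$ supported in this set and equal to $1$ on a disc. By the Weyl law, the spectral subspace on which ${\rm Op}(\chi_1)\ge1/2$ has dimension at least $cN$. By Egorov's theorem and disjointness of supports, both $1-\Pi$ and $(1-\Pi)U_0$ are negligible on it. Its projection onto $\cE$ satisfies the criterion for (A2). Theorem~\ref{main} therefore holds for a cat map kicked in any fixed strip, with $\tau$ of order $\ln^8N$.

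Condition (A2) cannot be dropped. Let $U_0$ exchange two copies of $\mathbb C^M$, one of which is $\cE$. Then $C^2=0$, so (A1) holds, but $A_{z,-z}=0$. For $a\in\cE$, the quantity $P^{aa}$ is exactly the IPR of $V$. Its variance is asymptotically $4/M=8/N$, whereas Eq.~(\ref{pred}) would give $4/N$.

\subsection{Inverse Participation Ratio and Transport}

For $F=|X_a|^2|X_b|^2$, the polynomial $F_4$ is a single Wick monomial. With $\mathcal P=\rho_{aa}\rho_{bb}+|\rho_{ab}|^2$, Wick's theorem gives
\begin{equation}\label{pab}
P^{ab}_\tau=\oint\frac{\rho^\tau_{aa}\rho^\tau_{bb}+|\rho^\tau_{ab}|^2}{\nu},\qquad
\E P^{ab}=\oint\frac{\mathcal P}{\nu}+O_\prec(N^{-1}),\qquad
\sigma_{ab}^2=\oint\frac{\mathcal P^2}{\nu^3}.
\end{equation}
For $\nu=1$ the predictor is the sum~(\ref{sksum}), and we recover Eq.~(\ref{headline}). The conditional part of Theorem~\ref{main}, with $p=1$, controls the covariance of $R$ with the predictor. It gives
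\begin{equation}\label{var}
\Var P^{ab}=\Var P^{ab}_\tau+\frac{\sigma_{ab}^2}{N}+O_\prec(N^{-3/2}).
\end{equation}

We can now test Eq.~(\ref{sk}) in ensembles with $\nu=1+O_\prec(N^{-1})$. In the CUE the envelope is constant. The relative variance of $P^{ab}$ is then $1/N+O_\prec(N^{-3/2})$, while that of $P^{ab}_\tau$ is $\prec N^{-2}$ by Eq.~(\ref{lin}). The RMT prefactors $c_q$ in Eq.~(\ref{sk}) therefore satisfy $c_1=1+O_\prec(N^{-1})$ and $c_2/c_1^2=1+1/N+O_\prec(N^{-3/2})$.

The case $q=1$ is thus correct to $O_\prec(N^{-1})$. The variance implied by the two cases together is Eq.~(\ref{var}) with $\sigma_{ab}^2$ replaced by $(\oint\mathcal P)^2$. To order $1/N$, it falls short of the true variance by
\begin{equation}
\frac1N\oint\Big(\mathcal P-\oint\mathcal P\Big)^2 ,
\end{equation}
which vanishes only for a flat envelope $\mathcal P$.

As an example, prescribe $U|a\rangle$ with $\langle a|U|a\rangle=r\in[0,1)$, and let the rest of $U$ be Haar random. Here $M=N-1$, $\kappa=O(1)$, $\nu=1+O(1/N)$ and $\rho_{aa}=(1-r^2)/|1-re^{i\theta}|^2$. With $x=(1+r^2)/(1-r^2)$, Laplace's integral for the Legendre polynomials gives, as $N\to\infty$,
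\begin{equation}
\E P^{aa}\to2x,\qquad \sigma_{aa}^2\to10x^3-6x .
\end{equation}
Equation~(\ref{sk}) gives $4x^2$ in place of the second value. At $r^2=1/2$ the two numbers are $252$ and $36$, and their ratio diverges as $r\to1$.

Higher intensity moments need no further argument. For $F=|X_a|^{2q}$,
\begin{equation}
I_F^\tau=q!\oint(\rho^\tau_{aa})^q\nu^{1-q},\qquad
\sigma_F^2=\big[(2q)!-(1+q^2)(q!)^2\big]\oint\rho_{aa}^{2q}\nu^{1-2q}.
\end{equation}

\subsection{Interaction Matrix Element Variance}

Let $a$ and $b$ run over an orthonormal basis. The variance of the interaction matrix elements $N\sum_a|\langle a|\xi_n\rangle|^2|\langle a|\xi_{n'}\rangle|^2$ over all pairs $n,n'$ is~\cite{sk}
\[
W=\frac1{N^2}\sum_{ab}\E(P^{ab}-1)^2 .
\]
Let $W_\tau$ be the same expression with $P^{ab}$ replaced by the predictor in Eq.~(\ref{pab}). Theorem~\ref{main} gives $\E[R|\cD]\prec N^{-1/2}$ for each pair, uniformly. By the Cauchy--Schwarz inequality, the cross terms in $W$ are therefore $O_\prec(N^{-1}W_\tau^{1/2})$.

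Since $N^{-1}\sum_a\Sigma_{aa}=1$, Jensen's inequality gives $N^{-2}\sum_{ab}\sigma_{ab}^2\ge1$. Also $N^{-1}W_\tau^{1/2}\le N^{-1/2}(W_\tau+1/N)$. We conclude that
\begin{equation}
W=\Big(W_\tau+\frac1{N^3}\sum_{ab}\oint\frac{(\rho_{aa}\rho_{bb}+|\rho_{ab}|^2)^2}{\nu^3}\Big)\big(1+O_\prec(N^{-1/2})\big).
\end{equation}
The second term comes from long times, but it is computed from the short-time envelope alone. It cannot be neglected in general: in the CUE each of the two terms is asymptotically $1/N$.

\section{Conclusion}

For maps with a Haar-random kick that satisfy (A1) and (A2), short-time dynamics predicts the eigenstate statistics of each individual sample. The error is asymptotically Gaussian, its variance follows from the spectral envelope, and no method limited to $N^{o(1)}$ steps can reduce that variance at leading order. For a flat density of states, this justifies the first-moment formula of Smith and Kaplan and replaces their second-moment formula, which underestimates the fluctuations unless the envelope is flat.

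Proposition~\ref{joint} is exact at finite $N$, whereas Theorem~\ref{main} is asymptotic and makes no claim about very small systems. The proof uses the unitary invariance of the kick, so it does not cover the random potentials in the numerical work of Ref.~\cite{sk}. Time-reversal symmetry also remains open. There the determinants enter through their moduli rather than their squared moduli, and the analytic continuation in Step 3 would need a substitute.

\end{document}
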